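# The order of magnitude of Kronecker coefficients with a bounded number of rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishna, Rosas and Sundaram bounded the Kronecker coefficients of partitions with at most 4, 2 and 2 rows by a single vector partition function, the atomic coefficient. For arbitrary bounds $l,m,n$ on the numbers of rows, we define a finite family of subtraction-free upper bounds and prove that their minimum is within a constant factor of every nonzero Kronecker coefficient. When consecutive parts are far enough apart, a minimum of vector partition functions also decides exactly which coefficients vanish. Finally, we determine exactly when a Kronecker coefficient equals its atomic coefficient.

## 1. Introduction

Fix $l,m,n\ge2$. A *triple* $\eta=(\lambda,\mu,\nu)\in\mathbb Z^{l+m+n}$ consists of three partitions of one integer $N$, with at most $l,m,n$ parts respectively. Its Kronecker coefficient is $g(\eta)$.

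### Previous results

For $l=mn$, Mishna, Rosas and Sundaram [MRS] write $g$ as an alternating sum of values of a vector partition function. They call the leading term the *atomic coefficient* $\tilde g$. For $(l,m,n)=(4,2,2)$ they prove $g\le\tilde g$ and give sufficient conditions for equality. In general they bound the degree of $g$.

The inequality $g\le\tilde g$ for all $m,n$ is recorded as a conjecture in [MT]. However, it follows from Manivel's theorem [M1, Theorem 2] that $g$ increases to a partition function along additive stable directions (see also [Pa]), so we do not claim it as new. Manivel leaves open when the limit is reached.

Other upper bounds count three-dimensional contingency tables [PP] or lattice points of column-row polytopes [VS], or estimate $\tilde g$ [MT]. Each can exceed a nonzero $g$ by an unbounded factor.

The function $g$ is piecewise quasipolynomial [MS] and can be computed by signed formulas [CDW, BVW]. The cone spanned by its support is described in [R, VW], but the cone does not locate the zeros of $g$ inside it. The growth degree of $g$ is constant on the relative interior of each face [M2]. Exact positive rules are known in special cases, most recently a polyhedral one when two partitions have two rows [FX] and a combinatorial one when one does [LP].

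### New results

A *cell* is an element $c\in[l]\times[m]\times[n]$. The cells index the standard basis $e_c$ of $V=\mathbb C^l\otimes\mathbb C^m\otimes\mathbb C^n$. For a set $W$ of cells, let $V_W$ be the span of the $e_c$ with $c\in W$. Let $\mathcal T_W(\eta)$ be the set of nonnegative integer arrays $(x_c)$ supported on $W$ whose slice sums in the three directions are $\lambda,\mu,\nu$. Then
$$p_W(\eta)=|\mathcal T_W(\eta)|$$
is a vector partition function.

The Lie algebra $\mathfrak g=\mathfrak{gl}_l\oplus\mathfrak{gl}_m\oplus\mathfrak{gl}_n$ acts on $V$. Let $\mathfrak b$ and $\mathfrak u$ be its lower triangular and strictly lower triangular subalgebras. A *root* $\alpha$ is a pair of indices $i<j$ in one of the three factors. We write $E_\alpha$ for the matrix unit $E_{ij}$ of that factor, and $\alpha(\eta)$ for the corresponding difference $\lambda_i-\lambda_j$, $\mu_i-\mu_j$ or $\nu_i-\nu_j$. Put $\operatorname{gap}(\eta)=\min_\alpha\alpha(\eta)$, and call $\eta$ *regular* if its gap is positive.

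**Definition.** A set $W$ of cells is *transversal* if some $w\in V_W$ satisfies
$$\mathfrak uw+V_W=V.\tag{1}$$
A *frame* $(W,A,\Theta)$ consists of sets of cells $A\subseteq W$ and a set $\Theta$ of roots, such that some $w\in V_W$ satisfies (1) and
$$\mathfrak bw+V_A+\operatorname{span}\{E_\alpha w:\alpha\in\Theta\}=V.\tag{2}$$

These are rank conditions on explicit matrices, and they do not involve $\eta$. Define
$$P(\eta)=\min_{W\text{ transversal}}p_W(\eta),$$
$$\Gamma(\eta)=\min_{\text{frames }(W,A,\Theta)}\ \prod_{c\in A}\Big(1+\max_{x\in\mathcal T_W(\eta)}x_c\Big)\prod_{\alpha\in\Theta}\big(1+\alpha(\eta)\big),$$
where a frame with $\mathcal T_W(\eta)=\emptyset$ contributes $0$.

**Theorem A.** *For every triple, $g(\eta)\le\Gamma(\eta)$. There is a constant $C=C(l,m,n)$ such that*
$$\Gamma(\eta)/C\le g(\eta)\le\Gamma(\eta)\qquad\text{whenever }g(\eta)\ne0 .$$

The estimate is uniform over all triples, including those on or near the boundary of the Kronecker cone. Applying it to $q\eta$, with $q$ sufficiently divisible for the lower bound, replaces the degree bound of [MRS] by an exact formula.

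**Corollary.** *If the quasipolynomial $q\mapsto g(q\eta)$, $q\ge1$, is not zero, its degree is the minimum over all frames of*
$$\#\{c\in A: x_c>0\text{ for some }q\ge 1\text{ and }x\in\mathcal T_W(q\eta)\}+\#\{\alpha\in\Theta:\alpha(\eta)>0\}.$$

Away from the walls $\alpha=0$, vector partition functions alone suffice, and they also find the zeros.

**Theorem B.** *There are constants $K,C$, depending only on $l,m,n$, such that for every triple:*

1. *$g(\eta)\le P(\eta)$.*
2. *If $\operatorname{gap}(\eta)\ge K$, then $g(\eta)>0$ if and only if $P(\eta)>0$.*
3. *If $\eta$ is regular and $g(\eta)>0$, then $P(\eta)\le C\,(N/\operatorname{gap}(\eta))^{lmn}\,g(\eta)$.*

*In particular, $\varepsilon^{lmn}P(\eta)/C\le g(\eta)\le P(\eta)$ whenever $\operatorname{gap}(\eta)\ge\max(K,\varepsilon N)$.*

The set of all cells is transversal, and gives the contingency table bound of [PP]. For $l=m=n$ one may delete all cells $(j,i,i)$, $(i,j,i)$, $(i,i,j)$ with $j>i$, as $w=\sum_i e_{iii}$ shows. This zero pattern comes from the normal form of [CHS].

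To define the atomic coefficient, let $l=mn$. Choose reals $\sigma_1<\dots<\sigma_m$ and $\tau_1<\dots<\tau_n$ with distinct sums $\sigma_i+\tau_j$. List the pairs $(i,j)$ as $\kappa_1,\dots,\kappa_l$ by increasing sum. Such an order is called *additive*. Identify $(i,j)$ with $(e_i,e_j)\in\mathbb Z^{m+n}$.

Call a pair $r<r'$ *free* unless $\kappa_r,\kappa_{r'}$ both have the form $(i,1)$ or both have the form $(1,j)$. Let $p$ be the vector partition function with one part $\kappa_{r'}-\kappa_r$ for each free pair. Put
$$\beta=(\mu,\nu)-\sum_r\lambda_r\kappa_r,\qquad \tilde g(\eta)=p(\beta),$$
$$\Delta_r=p\big(\beta-(\lambda_r-\lambda_{r+1}+1)(\kappa_{r+1}-\kappa_r)\big)\qquad(1\le r<l).$$
For the additive order used in [MRS], $\tilde g$ is their atomic coefficient.

**Theorem C.** *For every additive order and every triple, $P(\eta)\le\tilde g(\eta)$ and*
$$\max_r\Delta_r\ \le\ \tilde g(\eta)-g(\eta)\ \le\ \sum_r\Delta_r .$$
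*Hence $g(\eta)=\tilde g(\eta)$ if and only if all $\Delta_r$ vanish.*

For $(4,2,2)$ and $\tilde g>0$, the criterion reads
$$\nu_2\le\lambda_2+\lambda_4,\qquad \mu_2+\nu_2\le\lambda_3+\lambda_4+\min(\lambda_1+\lambda_4,\lambda_2+\lambda_3).$$
So the sufficient condition of [MRS] is also necessary.

Theorem C also shows when Manivel's limit is reached. Let $\theta_1>\dots>\theta_l\ge0$ be integers, and suppose $p(\beta)>0$. Adding $q(\theta,\sum_r\theta_r\kappa_r)$ to $\eta$ does not change $\beta$. The resulting coefficient therefore equals its limit $p(\beta)$ exactly when, for every $r$,
$$\lambda_r-\lambda_{r+1}+q(\theta_r-\theta_{r+1})\ \ge\ \max\{j: p(\beta-j(\kappa_{r+1}-\kappa_r))>0\}.$$

The constants in Theorems A and B are not made explicit. Section 8 shows that the conditions on the gap in Theorem B cannot be dropped.

Bounding multiplicities by Taylor expansion follows Manivel [M1], and the use of one-parameter subgroups follows Ressayre [R]. The main new step is Proposition 4, which degenerates a generic tensor compatibly along a whole chain of faces of the Kronecker cone.

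## 2. Set-up and upper bounds

Let $G=GL_l\times GL_m\times GL_n$. Let $B=TU$ be the lower triangular subgroup, where $T$ is the diagonal torus, with Lie algebra $\mathfrak t$. Let $\epsilon_c\in\mathbb Z^{l+m+n}$ be the weight of $e_c$. Put
$$R=\mathbb C[V]^U=\bigoplus_\eta R_\eta,\qquad R_\eta=\{F:F(bw)=\eta(b)F(w)\text{ for all }b\in B\}.$$
For $Y\in\mathfrak g$ put $D_YF(w)=dF_w(Yw)$. We use the following standard facts.

* By Schur–Weyl duality, $\dim R_\eta=g(\eta)$.
* The domain $R$ is finitely generated [Gr] and defined over $\mathbb Q$.
* A nonzero $F\in R_\eta$ is a lowest weight vector of weight $-\eta$. So $D_{E_\alpha}^{\alpha(\eta)+1}F=0$, and $D_{E_\alpha}F=0$ only if $\alpha(\eta)=0$.

Let $\Sigma$ be the semigroup $\{\eta:g(\eta)>0\}$, and let $\mathcal C$ be the rational polyhedral cone that it spans.

We regard a cocharacter $H$ of $T$ as an integral linear form on weights, and write $H(c)=H(\epsilon_c)$. Let $V_H^0$, $V_H^+$ and $V_H^{\ge}$ be spanned by the $e_c$ with $H(c)=0$, $H(c)>0$ and $H(c)\ge0$ respectively. Let $\pi_H$ be the coordinate projection onto $V_H^0$.

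A table $x$ with margins $\eta$ satisfies $H(\eta)=\sum_c x_cH(c)$. The exponents of the monomials of any $F\in R_\eta$ are such tables. This gives three facts.

* **(H1)** If $F\in R_\eta$ does not vanish identically on $V_H^{\ge}$, then $H(\eta)\ge0$.
* **(H2)** If $F\in R_\eta$ and $H(\eta)=0$, then $F=F\circ\pi_H$ on $V_H^{\ge}$.
* **(H3)** If $H\ge0$ on $W$, $x\in\mathcal T_W(\eta)$ and $H(c)>0$, then $x_c\le H(\eta)$.

**Proposition 1.** *For every triple, $g(\eta)\le P(\eta)$ and $g(\eta)\le\Gamma(\eta)$.*

*Proof.* By (1), the map $U\times V_W\to V$ is dominant. So restriction to $V_W$ is injective on $R_\eta$. Its image lies in the span of the monomials indexed by $\mathcal T_W(\eta)$. Thus $g(\eta)\le p_W(\eta)$.

Now take a frame with $\mathcal T_W(\eta)\neq\emptyset$, and a point $w$ satisfying (1) and (2). Put $M_c=\max_{x\in\mathcal T_W(\eta)}x_c$. For $0\ne F\in R_\eta$, let $F^*$ be the lowest nonzero homogeneous component of $z\mapsto F(w+z)$. The forms $F^*$ span a space of dimension $g(\eta)$.

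Write $\partial_y$ for the derivative in the constant direction $y$. We have
$$D_YF(w+z)=dF_{w+z}(Yw)+dF_{w+z}(Yz).$$
The first term lowers the degree in $z$ by one, and the second preserves it. So the component of $D_Y^jF$ of degree $\deg F^*-j$ is $\partial_{Yw}^jF^*$. For $Y\in\mathfrak b$, the polynomial $D_YF$ is a multiple of $F$. Hence
$$\partial_{Yw}F^*=0\quad(Y\in\mathfrak b),\qquad \partial_{E_\alpha w}^{\alpha(\eta)+1}F^*=0 .$$

Let $c\in A$. The restriction of $F$ to $V_W$ has degree at most $M_c$ in the coordinate $c$. Since $w\in V_W$, the same holds for $F^*$. Thus $\partial_{e_c}^{M_c+1}F^*$ vanishes on $V_W$. It is invariant under translation by $\mathfrak bw$, so by (1) it vanishes on $V$.

By (2), a polynomial invariant under translation by $\mathfrak bw$ is determined by its pullback under
$$(z_c,z_\alpha)\mapsto\sum_{c\in A}z_ce_c+\sum_{\alpha\in\Theta}z_\alpha E_\alpha w .$$
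The pullback of $F^*$ has degree at most $M_c$ in $z_c$ and at most $\alpha(\eta)$ in $z_\alpha$. Counting monomials gives $g(\eta)\le\Gamma(\eta)$. ∎

## 3. A lower bound

Fix nonconstant generators $f_1,\dots,f_s$ of $R$ with rational coefficients, where $f_j\in R_{\eta_j}$. If $g(\eta)>0$, then after renumbering the generators,
$$\eta=k_1\eta_1+\dots+k_s\eta_s,\qquad k_1\ge\dots\ge k_s\ge k_{s+1}:=0,\quad k_j\in\mathbb Z.\tag{3}$$
There are only $s!$ numberings, so it suffices to treat the triples of the form (3) for one fixed numbering. Below, $C$ denotes constants that may depend on the numbering but not on the $k_j$.

For a sequence $a=(a_0,\dots,a_s)$ with $a_0=0$, put
$$\Pi(a)=\prod_{i=1}^s(1+k_i)^{a_i-a_{i-1}}=\prod_{i=1}^s\Big(\frac{1+k_i}{1+k_{i+1}}\Big)^{a_i}.$$
The second expression shows that $\Pi(a)$ is weakly increasing in each $a_i$.

For $0\le i\le s$, define:

* $\xi_i=\eta_1+\dots+\eta_i$, and $r_i=\operatorname{rank}(\eta_1,\dots,\eta_i)$;
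* $R^{(i)}$, the sum of the spaces $R_\zeta$ with $\zeta\in\mathbb N\eta_1+\dots+\mathbb N\eta_i$;
* $\mathcal K_i$, the field generated by all $h/(f_1\cdots f_i)^q$ with $q\ge0$ and $h\in R_{q\xi_i}$;
* $d_i=\operatorname{trdeg}_{\mathbb C}\mathcal K_i$.

Then $\mathbb C=\mathcal K_0\subseteq\mathcal K_1\subseteq\dots\subseteq\mathcal K_s$.

**Lemma 2.** *We have $\operatorname{trdeg}R^{(i)}\le d_i+r_i$. For $\eta$ as in (3), we have $\Pi(d)\le C\,g(\eta)$.*

*Proof.* The field $\mathcal K_i$ contains $h/(f_1^{q_1}\cdots f_i^{q_i})$ whenever $q_j\ge0$ and $h\in R_{q_1\eta_1+\dots+q_i\eta_i}$. So $R^{(i)}\subseteq\mathcal K_i(f_1,\dots,f_i)$, and every Laurent monomial of weight zero in $f_1,\dots,f_i$ lies in $\mathcal K_i$. The first claim follows.

Choose algebraically independent $\varphi_1,\dots,\varphi_{d_s}$ such that, for $d_{i-1}<a\le d_i$,
$$\varphi_a=h_a/(f_1\cdots f_i)^q,\qquad h_a\in R_{q\xi_i}.$$
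We may use one $q\ge1$ for all $a$. Write $i(a)$ for this index $i$, and put $Q=q\max(d_s,1)$. Consider the elements
$$f_1^{k_1}\cdots f_s^{k_s}\prod_a\varphi_a^{z_a},\qquad z_a\in\mathbb Z,\quad 0\le z_a\le k_{i(a)}/Q .$$
They are linearly independent. They lie in $R_\eta$, because the power of $f_j$ in the denominator is $q\sum_{i(a)\ge j}z_a\le k_j$. Since $1+\lfloor k/Q\rfloor\ge(1+k)/Q$, there are at least $Q^{-d_s}\Pi(d)$ of them. ∎

## 4. Degenerating a generic tensor

Fix $v\in V$ whose coordinates are algebraically independent over $\mathbb Q$. Then $f_j(v)\ne0$ for all $j$.

We apply derivations $\partial$ of the field $\mathbb C$ to vectors and matrices entry by entry. As $\partial$ ranges over the derivations vanishing on a subfield $\Bbbk$, the vectors $\partial v$ form a subspace of $V$ of dimension
$$\operatorname{trdeg}_\Bbbk\Bbbk(v)\ge\dim V-\operatorname{trdeg}_{\mathbb Q}\Bbbk.\tag{4}$$
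In a representation of $G$ defined over $\mathbb Q$, we have for $\gamma\in G$
$$\partial(\gamma x)=(\partial\gamma\cdot\gamma^{-1})\,\gamma x+\gamma\,\partial x.\tag{5}$$
Taking $\Bbbk=\mathbb Q$, $x=v$ and $\gamma\in U$ gives:

**(T)** If $w\in Uv\cap V_W$, then $w$ satisfies (1). In particular $W$ is transversal.

We use three theorems on a finite-dimensional representation of a reductive group.

* **(G1)** Each fibre of the quotient map defined by the invariant polynomials contains exactly one closed orbit [MFK].
* **(G2)** For every $x$ there is a one-parameter subgroup $\tau$ such that $\lim_{t\to0}\tau(t)x$ exists and has a closed orbit [Bi].
* **(G3)** If a torus fixes $x$, then the orbit of $x$ is closed if and only if its orbit under the centralizer of that torus is closed [Lu].

**Lemma 3.** *Let $M$ be a finite-dimensional $G$-module, and let $y\in M$ be fixed by $U$. Suppose a cocharacter $H$ of $T$ fixes $x=(w,y)\in V\oplus M$. Then there are $u\in U$ commuting with $H$, and a cocharacter $H'$ of $T$, such that $\lim_{t\to0}H'(t)(uw,y)$ exists and has a closed $G$-orbit.*

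*Proof.* Let $L$ be the centralizer of $H$. Apply (G2) to $L$, obtaining $\tau$ and a limit $x'$. The point $x'$ is fixed by $H$, so $Gx'$ is closed by (G3).

The elements $\gamma\in L$ for which $\lim_{t\to0}\tau(t)\gamma\tau(t)^{-1}$ exists form a parabolic subgroup of $L$. It shares a maximal torus with the Borel subgroup $B\cap L$. That torus is $u^{-1}Tu$ for some $u\in U\cap L$. Some $\gamma$ in the parabolic subgroup conjugates $\tau$ into this torus, and $\gamma\tau(t)\gamma^{-1}x$ converges to a point of $Lx'$. Take $H'=u\gamma\tau\gamma^{-1}u^{-1}$, and note that $ux=(uw,y)$. ∎

Say that $H$ *refines* $\bar H$ if $H(\zeta)$ has the same strict sign as $\bar H(\zeta)$ whenever $\bar H(\zeta)\ne0$ and $\zeta$ has the form $\epsilon_c$ or $\epsilon_c-\epsilon_{c'}$. This relation is transitive. Every weight of $\mathfrak g$ has the form $\epsilon_c-\epsilon_{c'}$, so an element of $U$ commuting with $H$ then commutes with $\bar H$.

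Put
$$\mathfrak p_i=\mathfrak b+\operatorname{span}\{E_\alpha:\alpha(\eta_1)=\dots=\alpha(\eta_i)=0\}.$$

**Proposition 4.** *There are $v'\in Uv$ and cocharacters $H_0,\dots,H_s$ of $T$, each refining the next, such that for $0\le i\le s$:*

* *(a) $v'\in V_{H_i}^{\ge}$, and $H_i(\eta_j)=0$ for $j\le i$;*
* *(b) the subspace $\mathcal E_i=\mathfrak p_iv'+V_{H_i}^+$ has codimension at most $d_i$ in $V$.*

*Proof.* Let $X_i=V\oplus\bigoplus_{j\le i}\mathbb C[V]_{\deg f_j}$.

*Step 1: construction.* By downward induction on $i$ we arrange (a), together with:

(c) the point $x_i=(\pi_{H_i}v',f_1,\dots,f_i)\in X_i$ has a closed $G$-orbit.

Start with $H_{s+1}=0$ and $v'=v$. Given $H_{i+1}$, put $w=\pi_{H_{i+1}}v'$. The point $(w,f_1,\dots,f_i)$ is fixed by $H_{i+1}$, so Lemma 3 provides $u$ and $H'$. Put $H_i=H'+aH_{i+1}$, with the integer $a$ so large that $H_i$ refines $H_{i+1}$.

The element $u$ commutes with every $H_j$, $j>i$. So replacing $v'$ by $uv'$ preserves (a) and (c) for those indices. After this replacement, $v'\in uw+V_{H_{i+1}}^+$, and $uw$ is supported on cells with $H_{i+1}=0$ and $H'\ge0$. Therefore $v'\in V_{H_i}^{\ge}$ and $\pi_{H_i}v'=\lim_{t\to0}H'(t)uw$.

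Let $j\le i$. Since $H'(t)f_j=t^{-H'(\eta_j)}f_j$ has a limit, $H_i(\eta_j)=H'(\eta_j)\le0$. Since $f_j(v')=f_j(v)\ne0$, (H1) gives $H_i(\eta_j)\ge0$. This proves (a). It also shows that the limit in Lemma 3 is $x_i$, which proves (c).

*Step 2: the closed orbit has a point over a small field.* Fix $i$. Let $\Bbbk\subset\mathbb C$ be the algebraic closure of the field generated by the values $I(x_i)$, where $I$ runs over the $G$-invariant polynomials on $X_i$ with rational coefficients.

If $I$ is homogeneous of degree $q_j$ in the $j$-th polynomial summand for each $j$, then $I(\,\cdot\,,f_1,\dots,f_i)\in R_{q_1\eta_1+\dots+q_i\eta_i}$. Moreover $I(x_i)=I(v,f_1,\dots,f_i)$. So the generators of $\Bbbk$ are values at $v$ of elements of $R^{(i)}$ with rational coefficients. By Lemma 2,
$$\operatorname{trdeg}_{\mathbb Q}\Bbbk\le d_i+r_i.\tag{6}$$
The image of $x_i$ in the quotient is a $\Bbbk$-point. Over $\Bbbk$, the fibre above it contains a closed orbit, and this orbit stays closed after extension of scalars to $\mathbb C$. By (G1) and (c), it becomes $Gx_i$. Hence $x_i=\gamma x'$ with $\gamma\in G$ and $x'\in X_i(\Bbbk)$.

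*Step 3: the tangent space.* Write $V^+=V_{H_i}^+$ and $w=\pi_{H_i}v'$. Let $\mathfrak q\subseteq\mathfrak g$ be the common annihilator of $f_1,\dots,f_i$. It is $T$-stable, and $\mathfrak u\subseteq\mathfrak q\subseteq\mathfrak p_i$.

Let $\partial$ be a derivation vanishing on $\Bbbk$. By (5), $\partial x_i=Yx_i$ with $Y=\partial\gamma\cdot\gamma^{-1}$. Since $\partial f_j=0$, we get $Y\in\mathfrak q$ and $\partial w=Yw$. Both $w$ and $\partial w$ lie in $V^0_{H_i}$. So $\partial w=Y_0w$, where $Y_0\in\mathfrak q$ is the component of $Y$ of $H_i$-weight zero.

We have $v'-w\in V^+$, and both $\partial$ and $Y_0$ preserve $V^+$. Thus $\partial v'\in\mathfrak qv'+V^+$. Writing $v'=uv$ with $u\in U$, equation (5) gives $u\,\partial v\in\mathfrak qv'+V^+$. By (4) and (6),
$$\operatorname{codim}(\mathfrak qv'+V^+)\le d_i+r_i .$$

The differentials of $f_1,\dots,f_i$ at $v'$ vanish on $\mathfrak qv'$. By (H2) they also vanish on $V^+$. On $\mathfrak tv'$ they have rank $r_i$, because $(df_j)_{v'}(Yv')=\eta_j(Y)f_j(v')$ for $Y\in\mathfrak t$. So adding $\mathfrak tv'$ lowers the codimension by at least $r_i$. This proves (b). ∎

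## 5. Proof of Theorem A

The upper bound is Proposition 1. For the lower bound, take $v'$ and the $H_i$ from Proposition 4, and let $W=\{c:H_0(c)\ge0\}$. By (T), $v'$ satisfies (1).

By refinement, every $H_i$ is nonnegative on $W$, and $V_{H_{i+1}}^+\subseteq V_{H_i}^+\subseteq V_W$. Since $d_0=0$, we obtain a flag
$$\mathfrak bv'\subseteq\mathcal E_s\subseteq\dots\subseteq\mathcal E_1\subseteq\mathcal E_0=V .$$
Put $a_i=\operatorname{codim}\mathcal E_i$, so that $a_i\le d_i$.

Modulo $\mathfrak bv'$, the space $\mathcal E_i$ is spanned by two kinds of vectors, which we call vectors of *level $i$*:

* the $e_c$ with $H_i(c)>0$;
* the $E_\alpha v'$ with $\alpha(\eta_1)=\dots=\alpha(\eta_i)=0$.

Choose a basis of $\mathcal E_s/\mathfrak bv'$ from the vectors of level $s$. For $i=s,\dots,1$, extend the basis of $\mathcal E_i/\mathfrak bv'$ to one of $\mathcal E_{i-1}/\mathfrak bv'$ by $a_i-a_{i-1}$ vectors of level $i-1$. Let $A$ and $\Theta$ be the cells and roots used. Then $(W,A,\Theta)$ is a frame.

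Let $\eta$ be as in (3). By Proposition 1, $\mathcal T_W(\eta)\ne\emptyset$. For a cell $c$ or a root $\alpha$ of level $i$, (H3) and Proposition 4(a) give
$$\max_{x\in\mathcal T_W(\eta)}x_c\le H_i(\eta)=\sum_{j>i}k_jH_i(\eta_j)\le Ck_{i+1},$$
$$\alpha(\eta)=\sum_{j>i}k_j\alpha(\eta_j)\le Ck_{i+1}.$$
In particular the vectors of level $s$ contribute factors equal to $1$. By monotonicity of $\Pi$ and Lemma 2,
$$\Gamma(\eta)\le C\,\Pi(a)\le C\,\Pi(d)\le C'g(\eta).\qquad ∎$$

## 6. Proof of Theorem B

Part 1 is in Proposition 1. For the other parts we need two lemmas. The first is a case of the local structure theorem of Brion, Luna and Vust [BLV].

**Lemma 5.** *Let $0\ne f\in R_\xi$ with $\xi$ regular, and let $V_f=\{f\ne0\}$. There is a closed $T$-stable subvariety $Z\subseteq V_f$ such that the action map $U\times Z\to V_f$ is an isomorphism. In particular $U$ acts freely on $V_f$, and restriction gives $R[1/f]\cong\mathbb C[Z]$.*

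*Proof.* Define $\psi:V_f\to\mathfrak g$ by $\operatorname{tr}(\psi(w)Y)=D_Yf(w)/f(w)$ for all $Y\in\mathfrak g$. This map is $B$-equivariant. It takes values in $\xi+\mathfrak u$, where $\xi$ is viewed as a diagonal matrix. Since $\xi$ has distinct entries in each factor, $u\mapsto u\xi u^{-1}$ is an isomorphism $U\to\xi+\mathfrak u$. Take $Z=\psi^{-1}(\xi)$. ∎

The second lemma adapts the classical cross-section argument for unipotent actions. Given a cocharacter $H$, order the cells $(i,j,k)$ by increasing $H$, then by increasing $i+j+k$, and then arbitrarily. For $z\neq0$, let $\operatorname{lead}(z)$ be the first cell in the support of $z$.

Let $\mathfrak u^{\ge}$ be the sum of the nonnegative $H$-weight spaces of $\mathfrak u$, and let $U^{\ge}=\exp\mathfrak u^{\ge}$. Each element of $\mathfrak u^{\ge}$ maps every $e_c$ into the span of strictly later basis vectors.

**Lemma 6.** *Let $f,\xi$ be as in Lemma 5. Suppose $H(\xi)=0$ and $v'\in V_H^{\ge}\cap V_f$. Then some $v''\in U^{\ge}v'$ satisfies*
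$$\operatorname{lead}(Xv'')\notin\operatorname{supp}v''\qquad\text{for all }0\ne X\in\mathfrak u.\tag{7}$$

*Proof.* Choose $v''\in U^{\ge}v'$ whose support has the lexicographically least indicator vector. Then $v''\in V_H^{\ge}\cap V_f$, and $Xv''\ne0$ by Lemma 5. Let $c=\operatorname{lead}(Xv'')$.

Suppose $X\in\mathfrak u^{\ge}$. Then $\exp(tX)v''-v''-tXv''$ is supported after $c$. If $c$ were in the support of $v''$, a suitable $t$ would remove it without changing earlier coordinates. This contradicts minimality.

Otherwise the lowest nonzero $H$-weight component $X_a$ of $X$ has $a<0$. The component of $Xv''$ of weight $a$ is $X_a\pi_Hv''$. It is nonzero, because $\pi_Hv''\in V_f$ by (H2). So $H(c)<0$, and $c\notin\operatorname{supp}v''$. ∎

### Proof of part 3

Let $\eta$ be regular and of the form (3). Let $h$ be the least index with $\xi_h$ regular. Some root vanishes on $\eta_1,\dots,\eta_{h-1}$, so
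$$\operatorname{gap}(\eta)\le Ck_h.\tag{8}$$
Take $v'$ and the $H_i$ from Proposition 4. Apply Lemma 6 with $H=H_h$ and $f=f_1\cdots f_h$. The set $W=\operatorname{supp}v''$ is transversal by (T).

For $i\ge h$, the form $H_i$ is nonnegative on $W$. Put
$$W_i=\{c\in W:H_i(c)=0\},\qquad \delta_i=|W_i|-\operatorname{rank}\{\epsilon_c:c\in W_i\}.$$
Then $W_h\subseteq\dots\subseteq W_s$. Put $\delta_i=0$ for $i<h$. We claim that $\delta_i\le d_i$ for all $i$.

Let $i\ge h$, so that $\mathfrak p_i=\mathfrak b$. Since $H_h$ refines $H_i$, the cells with $H_i>0$ form a final segment of our order. So $U^{\ge}$ preserves $V_{H_i}^+$. By Proposition 4(b), the space $\mathcal E=\mathfrak bv''+V_{H_i}^+$ has codimension at most $d_i$.

Take $z\in V_{W_i}\cap\mathcal E$. Write $z=Xv''+Yv''+z^+$ with $X\in\mathfrak u$, $Y\in\mathfrak t$ and $z^+\in V_{H_i}^+$. Then $Xv''\in V_W+V_{H_i}^+$. If $X\neq0$, then (7) forces $\operatorname{lead}(Xv'')$ into the final segment. So in all cases $Xv''\in V_{H_i}^+$.

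Applying $\pi_{H_i}$ gives $z\in\mathfrak t\,\pi_{H_i}v''$. This space has dimension $\operatorname{rank}\{\epsilon_c:c\in W_i\}$. Therefore $\delta_i\le\operatorname{codim}\mathcal E\le d_i$, as claimed.

By (H3), each table in $\mathcal T_W(\eta)$ is supported on $W_s$. Choose cells of $W_h$ whose weights form a basis for the span of the weights of $W_h$. Extend this choice successively to $W_{h+1},\dots,W_s$. A table is determined by its entries in the cells of $W_s$ not chosen.

Of these cells, $\delta_h$ lie in $W_h$ and have entries at most $N$. For $i>h$, exactly $\delta_i-\delta_{i-1}$ lie in $W_i\setminus W_{i-1}$, and their entries are at most $H_{i-1}(\eta)\le Ck_i$. Using (8), we get
$$p_W(\eta)\le C\Big(\frac N{\operatorname{gap}(\eta)}\Big)^{\delta_h}\Pi(\delta)\le C\Big(\frac N{\operatorname{gap}(\eta)}\Big)^{lmn}\Pi(d).$$
Lemma 2 completes the proof. ∎

### Proof of part 2

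**Lemma 7.** *If a triple $\eta$ has $P(\eta)>0$, then $\eta\in\mathcal C$.*

*Proof.* Suppose $\eta\notin\mathcal C$. Let $y$ be a lowest weight vector of weight $-\eta$ in an irreducible module $M$. An invariant on $V\oplus M$ of degree $q$ in $M$ restricts on $V\times\{y\}$ to an element of $R_{q\eta}$. This element is zero for $q\ge1$ and constant for $q=0$. So $(v,y)$ lies in the same fibre of the quotient as $0$.

By (G1) and Lemma 3 with $H=0$, there are $u\in U$ and $H'$ with $H'(t)(uv,y)\to0$. Thus $uv\in V_{H'}^+$ and $H'(\eta)<0$. By (T), the set $W=\{c:H'(c)>0\}$ is transversal, and $p_W(\eta)=0$. ∎

**Lemma 8.** *For each regular $\xi\in\Sigma$ there is a transversal set $W$ such that $\epsilon_c\in\Sigma+\mathbb Z\xi$ for all $c\in W$.*

*Proof.* Choose $0\ne f\in R_\xi$ with rational coefficients. Choose a cocharacter $H$ that is nonnegative on $\mathcal C$ and vanishes there exactly on the smallest face containing $\xi$.

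Suppose $\zeta\in\Sigma$ and $H(\zeta)=0$. For a large integer $a$, the vector $a\xi-\zeta$ lies in that face, so $q(a\xi-\zeta)\in\Sigma$ for some $q\ge1$. Hence
$$-\zeta=(q-1)\zeta+q(a\xi-\zeta)-qa\xi\in\Sigma+\mathbb Z\xi.\tag{9}$$

All weights of $R[1/f]\cong\mathbb C[Z]$ have $H\ge0$. So the coordinates $c$ with $H(c)<0$ vanish on $Z$, that is, $Z\subseteq V_H^{\ge}$. Apply Lemma 6 to the point $v'\in Uv\cap Z$. The set $W=\operatorname{supp}v''$ is transversal by (T). Put $w=\pi_Hv''$, which lies in $V_f$ by (H2).

Let $\Lambda$ be the group generated by the weights $\zeta$ such that some element of $R_\zeta$ is nonzero at $w$. These weights have $H(\zeta)=0$, so $\Lambda\subseteq\Sigma+\mathbb Z\xi$ by (9). It now suffices to show that $\epsilon_c\in\Sigma+\Lambda$ for all $c\in W$.

We first show that $\epsilon_c\in\Lambda$ for $c\in\operatorname{supp}w$. Let $t\in T$ be killed by every character in $\Lambda$. Then $F(tw)=F(w)$ for all $F\in R$. By Lemma 5, $tw=uw$ for a unique $u=\exp X\in U$. Since $H$ fixes $w$ and $tw$, uniqueness shows that $X$ has $H$-weight zero. If $X\ne0$, then (7) gives
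$$\operatorname{lead}(uw-w)=\operatorname{lead}(Xw)=\operatorname{lead}(Xv'')\notin W.$$
This is impossible, since $tw-w\in V_W$. So $tw=w$, and $\epsilon_c(t)=1$ for $c\in\operatorname{supp}w$. A subgroup of the character lattice consists of all characters trivial on its common kernel, so these $\epsilon_c$ lie in $\Lambda$.

Now let $c\in W$ be arbitrary. If $e_c=Xw$ with $X\in\mathfrak u$, we could take $X$ of $H$-weight $H(c)$. Then $\operatorname{lead}(Xv'')=c$, contrary to (7). So $e_c\notin\mathfrak uw$.

By Lemma 5, $\mathfrak uw$ is the common kernel of the differentials at $w$ of the elements of $R$. Hence $\partial_{e_c}F(w)\ne0$ for some $F\in R_\zeta$ with $\zeta\in\Sigma$. Some monomial of $\partial_{e_c}F$ is then supported on $\operatorname{supp}w$. Thus $\zeta-\epsilon_c\in\Lambda$, as required. ∎

Suppose that no $K$ satisfies part 2. By part 1 and Lemma 7, there are triples $\eta^{(r)}\in\mathcal C\setminus\Sigma$ with $P(\eta^{(r)})>0$ and $\operatorname{gap}(\eta^{(r)})\to\infty$.

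Write each $\eta^{(r)}$ as a nonnegative real combination of the $\eta_j$, and take integer parts of the coefficients. After passing to a subsequence and renumbering the generators, we have
$$\eta^{(r)}=\zeta+\sum_{j\le i}k_j^{(r)}\eta_j,$$
where $\zeta$ is a fixed integer vector and the integers $k_j^{(r)}$ all tend to infinity. Since the gaps tend to infinity, $\xi=\eta_1+\dots+\eta_i$ is regular.

Take $W$ from Lemma 8. Since $p_W(\eta^{(r)})>0$, we have $\eta^{(r)}\in\Sigma+\mathbb Z\xi$. This semigroup contains $-\eta_1,\dots,-\eta_i$, so it contains $\zeta$. Thus $\zeta+a\xi\in\Sigma$ for some integer $a$. Then $\eta^{(r)}\in\Sigma$ as soon as all $k_j^{(r)}\ge a$, a contradiction. ∎

## 7. Proof of Theorem C

View a tensor as an $l\times l$ matrix whose columns are indexed by $\kappa_1,\dots,\kappa_l$.

Let $W$ consist of the diagonal positions and the free pairs $(r,r')$, and let $w$ be the identity matrix. Applied to $w$, the first factor of $\mathfrak u$ gives all strictly lower triangular matrices. A matrix unit in one of the other two factors gives an upper triangular matrix with exactly one nonzero entry outside $W$. Every pair that is not free arises in this way. So $W$ is transversal.

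A table in $\mathcal T_W(\eta)$ is determined by its off-diagonal entries, and these satisfy $\sum x_{rr'}(\kappa_{r'}-\kappa_r)=\beta$. Hence $P(\eta)\le p(\beta)$.

Let $\mathcal N$ be the group of upper unitriangular $l\times l$ matrices. Let $\mathcal N'$ be the subgroup of the matrices $a\otimes a'$, with $a\in GL_m$ and $a'\in GL_n$ upper unitriangular. For $z\in\mathcal N$, consider the two principal submatrices indexed by the pairs $(i,1)$ and by the pairs $(1,j)$. Right multiplication by $a\otimes a'$ multiplies them on the right by $a$ and $a'$ respectively. So multiplication $(\mathcal N\cap V_W)\times\mathcal N'\to\mathcal N$ is an isomorphism.

Grade $\mathbb C[\mathcal N]$ by $\deg z_{rr'}=\kappa_{r'}-\kappa_r$. This grading comes from conjugation by a torus that normalizes $\mathcal N'$. So the algebra $S$ of right $\mathcal N'$-invariants is graded. It restricts isomorphically onto the polynomial ring in the free entries. Thus $\dim S_\beta=p(\beta)$, and $S_0=\mathbb C$ because the order is additive.

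Define
$$L_rF(z)=\tfrac{d}{dt}F\big((1+tE_{r,r+1})z\big)\big|_{t=0}.$$
This is a locally nilpotent derivation. It preserves $S$ and lowers degrees by $\kappa_{r+1}-\kappa_r$.

We use Zhelobenko's indicator system [Zh]. It states that restriction to $\mathcal N$ identifies the polynomials on $l\times l$ matrices satisfying $F(bz)=\lambda(b)F(z)$, for all lower triangular $b\in GL_l$, with
$$\{F\in\mathbb C[\mathcal N]:L_r^{\lambda_r-\lambda_{r+1}+1}F=0\text{ for }1\le r<l\}.$$
Taking right $\mathcal N'$-invariants of weight $(\mu,\nu)$ gives
$$R_\eta\cong\bigcap_r\ker\big(L_r^{\lambda_r-\lambda_{r+1}+1}\big|_{S_\beta}\big).\tag{10}$$

We claim that each $L_r:S\to S$ is surjective. Since $m,n\ge2$, every nonzero element of $\operatorname{Lie}\mathcal N'$ has at least two nonzero entries. So $E_{r,r+1}\notin\operatorname{Lie}\mathcal N'$. By the product decomposition of $\mathcal N$, some homogeneous $h\in S$ has $(L_rh)(1)\ne0$.

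The homogeneous polynomial $L_rh$ then has a nonzero constant term, so it lies in $S_0=\mathbb C$. Rescale $h$ so that $L_rh=1$. For any $F\in S$, the finite sum
$$\sum_{j\ge0}\frac{(-1)^j}{(j+1)!}\,h^{j+1}L_r^jF$$
is a preimage of $F$. This proves the claim.

Consequently the $r$-th kernel in (10) has codimension exactly $\Delta_r$ in $S_\beta$. The codimension of the intersection lies between the largest of these codimensions and their sum. ∎

## 8. The conditions on the gap are needed

Take $l=m=n=2$ and $\eta=((3,3),(4,2),(4,2))$. By the seven-term formula of [MRS], $g(k\eta)$ is the second backward difference of $\lfloor(k+2)^2/4\rfloor$. So it is $1$ for even $k$ and $0$ for odd $k$.

Use the coordinates $(N;\lambda_2,\mu_2,\nu_2)$. The semigroup $\Sigma$ contains
$$(1;0,0,0),\ (2;0,1,1),\ (2;1,0,1),\ (2;1,1,0),\ (3;1,1,1),\ (4;2,2,2),$$
and these vectors generate $\mathbb Z^4$ as a group.

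Let $W$ be transversal. Then $|W|\ge5$ by (1). By Proposition 1, the semigroup generated by the weights of $W$ contains $\Sigma$. So these weights generate $\mathbb Z^4$, and they occur on both sides of the hyperplane $\lambda_1=\lambda_2$. Moreover
$$\eta=(2;1,0,1)+(2;1,1,0)+\tfrac12(4;2,2,2)$$
is a positive combination of three elements of $\Sigma$ spanning that hyperplane. So $\eta$ is interior to the cone spanned by the weights of $W$, and $p_W(k\eta)\to\infty$.

Thus $P(k\eta)\to\infty$ while $g(k\eta)$ alternates between $0$ and $1$. On a wall, $P$ determines neither the vanishing nor the size of $g$.

The root factors in $\Gamma$ correct the size. Take $w=e_{111}+e_{122}+e_{212}+e_{221}$, and let $\alpha$ be the root of the first factor. A direct check gives $\mathfrak bw+\mathbb CE_\alpha w=V$. So the set of all cells, with $A=\emptyset$ and $\Theta=\{\alpha\}$, is a frame, and it gives $\Gamma(k\eta)\le1$.
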